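\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\calA}{{\cal A}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\addM}{{\rm add}({\cal M})}
\newcommand{\covM}{{\rm cov}({\cal M})}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\qed}{{$\dashv$}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lusin sequences and the additivity of category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $\addM=\omega_1$, then some inseparable sequence has no Lusin
subsequence, and it acquires none unless reals are added. If
$\addM>\omega_1$, then every inseparable sequence can be decomposed into
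countably many Lusin* sequences by a proper forcing that adds no reals.
Under the P-ideal dichotomy, every inseparable sequence has a Lusin
subsequence if and only if $\addM>\omega_1$. The cardinal $\bb$ plays the
same role for the passage from Lusin to Lusin* sequences. Our construction
also shows that each of OCA and ${\cal K}_2$ implies $\addM>\omega_1$.
\end{abstract}

\section{Preface}

Throughout, $\calA=\langle A_\alpha\mid\alpha<\omega_1\rangle$ is a sequence
of infinite subsets of $\omega$ with pairwise finite intersections. The
symbol $\subseteq^*$ denotes inclusion modulo a finite set, and
``almost all'' means all but finitely many. A set $B$ {\em separates}
$\calA$ if uncountably many $A_\alpha$ are almost contained in $B$ and
uncountably many are almost disjoint from $B$. When no set does this,
$\calA$ is {\em inseparable}. For an uncountable $X\subseteq\omega_1$, the
subsequence $\langle A_\alpha\mid\alpha\in X\rangle$ is {\em Lusin} if
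\[ \{\alpha\in X\cap\beta\mid A_\alpha\cap A_\beta\subseteq n\} \]
is finite for all $\beta\in X$ and $n<\omega$. It is {\em Lusin*} if the
same holds for the sets
\[ \{\alpha\in X\cap\beta\mid\ |A_\alpha\cap A_\beta|<n\}. \]
Subsequences are always uncountable. Lusin* implies Lusin, and Lusin implies
inseparable.

Abraham and Shelah \cite{AS} proved that under CH some inseparable sequence
has no Lusin subsequence, whereas under Martin's Axiom and $\neg$CH each
inseparable sequence is a countable union of Lusin* sequences. Roitman and
Soukup \cite{RS}, who call inseparable families near-Luzin, also obtained
Lusin subsequences from Martin's Axiom. They constructed a counterexample
from the stick principle, a weakening of CH.

Which cardinal invariant is responsible for this difference? We show that it
is $\addM$, the least number of meager sets of reals whose union is not
meager. Below, PID is the P-ideal dichotomy for ideals on $\omega_1$, which
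is consistent with CH \cite{AT}. It is stated in Subsection \ref{ideal}.

\begin{theorem}\label{main}
(1) If $\addM=\omega_1$, then there is an inseparable sequence that has no
Lusin subsequence, and has none in any generic extension with the same reals.

(2) If $\addM>\omega_1$, then for every inseparable sequence there is a
proper forcing that adds no reals and makes it a countable union of Lusin*
sequences. If PID holds as well, then the sequence has a Lusin* subsequence
already in the ground model.
\end{theorem}

The hypothesis of (1) holds in models where the stick principle fails, for
example after $\aleph_2$ Cohen or random reals are added to a model of CH.
(We do not claim that it follows from the stick principle.) By (2), it is
necessary as well as sufficient for the conclusion of (1).

The Lusin* property is described in \cite{AS} as seemingly stronger than the
Lusin property. The difference between them is governed by the unbounding
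number $\bb$.

\begin{theorem}\label{star}
(1) If $\bb=\omega_1$, then there is a Lusin sequence that has no Lusin*
subsequence, and has none in any generic extension with the same reals.

(2) If $\bb>\omega_1$, then both assertions of Theorem \ref{main}(2) hold
for every Lusin sequence.
\end{theorem}

\begin{corollary}\label{cor}
Assume PID. Every inseparable sequence has a Lusin subsequence if and only if
$\addM>\omega_1$. Every Lusin sequence has a Lusin* subsequence if and only
if $\bb>\omega_1$.
\end{corollary}

Raghavan and Todor\v{c}evi\'c \cite{RT} proposed the general problem of
finding, for a consequence of PID and Martin's Axiom, a cardinal invariant
to whose largeness it is equivalent under PID. The corollary solves two
instances of it. The closest precedent is the theorem of Borodulin-Nadzieja
and Chodounsk\'y \cite{BC} that, under PID, all $\omega_1$-towers are
Hausdorff if and only if $\bb>\omega_1$.

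PID cannot be omitted from the corollary. Both counterexamples can coexist
with Martin's Axiom for Knaster posets and $2^{\aleph_0}=\aleph_2$
(Subsection \ref{knaster}). On the other hand, if PID is replaced by the
forcing axiom for proper posets that add no reals, our proof gives the
corollary with ``is a countable union of Lusin* sequences'' as the
conclusion in both statements. We do not know whether PID suffices for this
stronger form.

The sequence of Theorem \ref{main}(1) fails to be Lusin for a reason that
involves only pairs, and this has a consequence outside our subject. The
axiom SOCA of \cite{ARS} says that every open graph on an uncountable
separable metric space has an uncountable clique or an uncountable
independent set. It follows from Todor\v{c}evi\'c's Open Coloring Axiom OCA.
The statement ${\cal K}_2$ says that every c.c.c.\ poset is Knaster, that is,
each of its uncountable subsets contains uncountably many pairwise compatible
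conditions. Todor\v{c}evi\'c proved that each of these axioms implies
$\bb>\omega_1$, and that OCA implies $\bb=\omega_2$ (see \cite{T2}). We have
not found the following strengthening in the literature.

\begin{theorem}\label{oca}
Each of SOCA and ${\cal K}_2$ implies $\addM>\omega_1$. In particular, OCA
implies $\addM=\omega_2$.
\end{theorem}

We use three standard facts, for which see \cite{BJ}.
\begin{enumerate}
\item $\addM=\min\{\bb,\covM\}$ (Miller, Truss).
\item $\covM$ is the least size of a family $F\subseteq\omega^\omega$ such
that for each $g\in\omega^\omega$ some $f\in F$ differs from $g$ at almost
all places (Bartoszy\'nski).
\item If $\covM>\omega_1$, then any $\aleph_1$ dense subsets of a countable
poset are met by a filter.
\end{enumerate}
In forcing, $q\geq p$ means that $q$ is stronger than $p$.

\section{Proofs}

\subsection{Tame sequences and oscillation}

A {\em list} is a sequence $\langle(\alpha_\xi,\beta_\xi)\mid
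\xi<\omega_1\rangle$ of pairs of countable ordinals such that
$\alpha_\xi<\beta_\xi<\alpha_\eta$ whenever $\xi<\eta$. For $d<\omega$, we
call $\calA$ {\em $d$-tame} if for every list there are $\xi<\eta$ with
\[ |(A_{\alpha_\xi}\cap A_{\beta_\eta})\setminus A_{\alpha_\eta}|\leq d. \]

\begin{lemma}\label{tame}
A $0$-tame sequence has no Lusin subsequence. A $d$-tame sequence has no
Lusin* subsequence.
\end{lemma}
{\bf Proof.}
Suppose that $X$ indexes a Lusin subsequence. Take a list in $X$ for which
$A_{\alpha_\eta}\cap A_{\beta_\eta}$ is a fixed finite set $F$. For each
$\eta$, only finitely many $\xi<\eta$ satisfy
$A_{\alpha_\xi}\cap A_{\beta_\eta}\subseteq F$. By pressing down, there are
$\xi_0$ and uncountably many $\eta>\xi_0$ for which all such $\xi$ are below
$\xi_0$. These $\eta$ index a list that refutes $0$-tameness. For the second
statement, use the condition $|A_{\alpha_\xi}\cap A_{\beta_\eta}|\leq|F|+d$
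in the same way. \qed

Our examples will consist of subsets of a countably infinite set $\Omega$
rather than of $\omega$. The definitions transfer by any bijection, with
finite subsets of $\Omega$ in place of the numbers $n$ in the definition of a
Lusin sequence.

Let $P_k$ ($k<\omega$) be finite nonempty sets, and put
\[ T=\bigcup_n\prod_{k<n}P_k,\qquad p_n=\Bigl|\prod_{k<n}P_k\Bigr|. \]
Let $z_\alpha$ ($\alpha<\omega_1$) be distinct members of $\prod_kP_k$.
Suppose that $E$ is a set of unordered pairs $\{s,t\}$ of distinct members of
$T$ of equal length, and that
\[ N(\alpha,\beta)=\{k\mid\{z_\alpha\rest(k+1),z_\beta\rest(k+1)\}\in E\} \]
is finite whenever $\alpha\neq\beta$. Let $\Omega$ be the disjoint union of
$T$ and $E$, and define
\begin{equation}\label{defA}
A_\alpha=\{z_\alpha\rest n\mid n<\omega\}\cup
\{e\in E\mid z_\alpha\rest n\in e\mbox{ for some }n\}.
\end{equation}
The {\em level} of $s\in T$, and of a pair $\{s,t\}\in E$, is the length of
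$s$. The set $\Omega_n$ of points of level at most $n$ is finite. The
following are immediate.
\begin{enumerate}
\item[(A1)] $A_\alpha\cap\Omega_n$ depends only on $z_\alpha\rest n$.
\item[(A2)] Each $k\in N(\alpha,\beta)$ contributes a point of level $k+1$ to
$A_\alpha\cap A_\beta$. If $z_\alpha\rest n\neq z_\beta\rest n$, then
$(A_\alpha\cap A_\beta)\setminus\Omega_n$ consists just of the points
contributed by the $k\geq n$.
\end{enumerate}
So the sets $A_\alpha$ are infinite and almost disjoint. We shall specify $E$
by describing $N$. For this, ``$k\in N(\alpha,\beta)$'' must be a symmetric
condition on $z_\alpha\rest(k+1)$ and $z_\beta\rest(k+1)$ that fails when
they are equal.

Now let each $P_k$ be partially ordered. We say that
$\langle z_\alpha\mid\alpha<\omega_1\rangle$ is a {\em chain} if, for
$\alpha<\beta$, we have $z_\alpha(k)\leq z_\beta(k)$ for almost all $k$, with
strict inequality infinitely often. Put
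\[ R(\alpha,\beta)=\{k\mid z_\alpha(k)>z_\beta(k)\}. \]
If $\alpha<\beta$, then $R(\alpha,\beta)$ is finite and $R(\beta,\alpha)$ is
infinite. Let $O(\alpha,\beta)$ consist of those $k$ in
$R(\alpha,\beta)\cup R(\beta,\alpha)$ that have an immediate predecessor in
this union, and for which $k$ and this predecessor lie in different ones of
the two sets. This is a version of Todor\v{c}evi\'c's oscillation \cite{T1}.
It is essential that places where $z_\alpha(k)$ and $z_\beta(k)$ are
incomparable are ignored. For $\alpha<\beta$ we have:
\begin{enumerate}
\item[(O1)] If $k\in R(\alpha,\beta)$, then $O(\alpha,\beta)$ has a member
above $k$.
\item[(O2)] If $R(\alpha,\beta)\subseteq m$, then $O(\alpha,\beta)$ has at
most one member $\geq m$. If moreover $m\in R(\beta,\alpha)$, then it has no
member above $m$.
\end{enumerate}
In particular $O(\alpha,\beta)$ is finite, and $N=O$ is a legitimate choice.
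We call the resulting sequence (\ref{defA}) the {\em oscillation sequence} of
the chain.

\begin{lemma}\label{insep}
The oscillation sequence of any chain is inseparable.
\end{lemma}
{\bf Proof.}
Otherwise there are disjoint uncountable $U,V\subseteq\omega_1$ and $n$ such
that $A_\alpha\cap A_\beta\subseteq\Omega_n$ for all $\alpha\in U$ and
$\beta\in V$. After removing countably many members of $U$, we may assume
that each initial segment of each $z_\alpha$, $\alpha\in U$, is shared by
uncountably many members of $U$. Take $\alpha_0\in U$ and $\beta\in V$ with
$\alpha_0<\beta$, and $k\in R(\beta,\alpha_0)$ with $k\geq n$. Choose
$\alpha\in U$ above $\beta$ with
$z_\alpha\rest(k+1)=z_{\alpha_0}\rest(k+1)$. Then $k\in R(\beta,\alpha)$ and
$\beta<\alpha$. By (O1) and (A2), $A_\alpha\cap A_\beta$ has a point outside
$\Omega_n$, a contradiction. \qed

\subsection{$\addM=\omega_1$ gives an inseparable non-Lusin sequence}
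\label{first}

Call a chain {\em unbounded} if it has the following property.
\begin{equation}\label{unb}
\begin{minipage}[c]{115mm}
Whenever $e_n\subseteq\omega_1$ and $|e_n|\leq p_n$ for all $n<\omega$, every
sufficiently large $\beta<\omega_1$ admits infinitely many $n$ such that
$R(\alpha,\beta)\subseteq n$ for all $\alpha\in e_n$.
\end{minipage}
\end{equation}

\begin{lemma}\label{zerotame}
The oscillation sequence of an unbounded chain is $0$-tame.
\end{lemma}
{\bf Proof.}
Let a list be given. For each $s\in T$ that is an initial segment of some
$z_{\alpha_\xi}$, let $\xi(s)$ be the least such $\xi$. Put
\begin{equation}\label{en}
e_n=\{\alpha_{\xi(s)}\mid s\mbox{ has length $n$ and $\xi(s)$ is defined}\}.
\end{equation}
Choose $\eta$ above all the $\xi(s)$, so large that (\ref{unb}) applies to
$\beta=\beta_\eta$, and write $\alpha=\alpha_\eta$. Fix
$m\in R(\beta,\alpha)$ with $R(\alpha,\beta)\subseteq m$, and then $n>m$ as
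in (\ref{unb}). Let $\xi=\xi(z_\alpha\rest n)$ and $\alpha'=\alpha_\xi$.

We have $z_{\alpha'}\rest n=z_\alpha\rest n$ and
$R(\alpha',\beta)\subseteq n$. Hence $R(\alpha',\beta)\subseteq m$ and
$m\in R(\beta,\alpha')$. By (O2), $O(\alpha',\beta)\subseteq n$. Also
$z_{\alpha'}\rest n\neq z_\beta\rest n$, as they differ at $m$. So (A2) and
(A1) give
$A_{\alpha'}\cap A_\beta\subseteq A_{\alpha'}\cap\Omega_n\subseteq A_\alpha$.
\qed

\begin{lemma}\label{exists}
If $\addM=\omega_1$, then there is an unbounded chain.
\end{lemma}
{\bf Proof.}

\noindent
{\bf Case 1}: $\bb=\omega_1$. Here we follow Todor\v{c}evi\'c's argument for
unbounded towers (\cite{T1}; see also \cite{BC}). Let
$\{f_\xi\mid\xi<\omega_1\}$ be unbounded in $\omega^\omega$. Choose infinite
sets $C_\xi\subseteq\omega$ by induction, so that $C_\beta\subseteq^*C_\alpha$
and $C_\alpha\setminus C_\beta$ is infinite for $\alpha<\beta$, and so that
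the $k$th member of $C_\xi$ exceeds $f_\xi(k)$ for every $k$. Then:
\begin{equation}\label{gaps}
\begin{minipage}[c]{115mm}
For each $m\in\omega^\omega$, every sufficiently large $\beta<\omega_1$ has
$C_\beta\cap[n,m(n))=\emptyset$ for infinitely many $n$.
\end{minipage}
\end{equation}
To see this, assume that $m$ is increasing and $m(n)>n$. If $C_\xi$ meets
almost all of these intervals, then $f_\xi(k)<m^{k+1}(k)$ for almost all $k$,
where the exponent denotes iteration. So some $C_\xi$ misses infinitely many
of the intervals, and then so does every later $C_\beta$.

Let $P_k=\{0,1\}$ with $0<1$, and let $z_\alpha(k)=0$ iff $k\in C_\alpha$.
This is a chain, and $R(\alpha,\beta)=C_\beta\setminus C_\alpha$. Given the
sets $e_n$, take $\delta$ above all their members, and $m(n)>n$ such that
$C_\delta\setminus C_\alpha\subseteq m(n)$ for $\alpha\in e_n$. For all large
$\beta>\delta$ there are infinitely many $n$ with
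$C_\beta\cap[n,m(n))=\emptyset$ and $C_\beta\setminus C_\delta\subseteq n$.
For such $n$ and $\alpha\in e_n$,
\[ C_\beta\setminus n\subseteq C_\delta\setminus m(n)\subseteq C_\alpha, \]
as required.

\medskip\noindent
{\bf Case 2}: $\covM=\omega_1<\bb$. Let $\{f_\xi\mid\xi<\omega_1\}$ be a
family as in Bartoszy\'nski's characterization of $\covM$. Since
$\bb>\omega_1$, after finite changes to the $f_\xi$ there is
$h\in\omega^\omega$ with $h(j)\geq2$ and $f_\xi(j)<h(j)$ for all $\xi$ and
$j$.

We define the posets $P_k$ together with a partition of $\omega$ into
consecutive intervals $J_k$. Once $P_0,\ldots,P_{k-1}$ are defined, $p_k$ is
known. Let $J_k$ be the next interval of length $(k+1)^2p_k$, and put
\[ H_k=\prod_{j\in J_k}h(j),\qquad
   P_k=\{x\subseteq H_k\mid\ |x|\leq k\}, \]
with $P_k$ ordered by inclusion. Note that $|H_k|>k$.

Next we define $z_\beta\in\prod_kP_k$ by induction so that
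$|z_\beta(k)|/k\to0$ and, for each $\alpha<\beta$,
\begin{equation}\label{capture}
z_\alpha(k)\subsetneq z_\beta(k)\quad\mbox{and}\quad
f_\alpha\rest J_k\in z_\beta(k)\quad\mbox{for almost all }k.
\end{equation}
Let $z_0(k)=\emptyset$. For $\beta>0$, write $\beta=\{\alpha_i\mid i<\omega\}$,
allowing repetitions, and put
\[ U_r(k)=\bigcup_{i<r}\bigl(z_{\alpha_i}(k)\cup
   \{f_{\alpha_i}\rest J_k\}\bigr). \]
For $k\geq1$ let $r(k)$ be the largest $r$ with $(r+1)(|U_r(k)|+1)\leq k$;
the value $r=0$ always qualifies. For fixed $r$ we have $|U_r(k)|/k\to0$, so
$r(k)\to\infty$. Let $z_\beta(0)=\emptyset$, and for $k\geq 1$ let
$z_\beta(k)$ be $U_{r(k)}(k)$ together with one further point of $H_k$. This
meets the requirements, and we obtain a chain.

Now let sets $e_n$ with $|e_n|\leq p_n$ be given, and put
\[ Y_k=\bigcup\{z_\alpha(k)\mid\alpha\in e_n\mbox{ for some }n\leq k\}. \]
Then $|Y_k|\leq k(k+1)p_k\leq|J_k|$. As in Bartoszy\'nski's proof, assign
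distinct places in $J_k$ to the members of $Y_k$, and so obtain
$g\in\omega^\omega$ that agrees with each $y\in Y_k$ somewhere on $J_k$, for
every $k$. Some $f_\xi$ differs from $g$ at almost all places. Hence
$f_\xi\rest J_k\notin Y_k$ for almost all $k$. Let $\beta>\xi$. By
(\ref{capture}) there is $n_0$ such that $z_\beta(k)\not\subseteq Y_k$ for
all $k\geq n_0$. If $k\geq n\geq n_0$ and $\alpha\in e_n$, then
$z_\alpha(k)\subseteq Y_k$, and so $k\notin R(\alpha,\beta)$. Thus
(\ref{unb}) holds. \qed

By Lemmas \ref{tame}--\ref{exists}, $\addM=\omega_1$ yields a sequence that
is inseparable and $0$-tame, and hence has no Lusin subsequence. An extension
with the same reals has the same $\omega_1$ and the same $\omega$-sequences
of finite subsets of $\omega_1$. So the chain is still unbounded there, and
Lemmas \ref{tame} and \ref{zerotame} apply there too. This proves Theorem
\ref{main}(1).

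\subsection{$\bb=\omega_1$ gives a Lusin sequence with no Lusin* subsequence}
\label{second}

Assume $\bb=\omega_1$, and take the sets $C_\alpha$ from Case 1 above. One
half of a Hausdorff gap (see \cite[Section 3]{BC}) provides sets
$L_\alpha\subseteq\omega$ such that $L_\alpha\subseteq^*L_\beta$ and
$L_\beta\setminus L_\alpha$ is infinite for $\alpha<\beta$, and
\begin{equation}\label{haus}
\{\alpha<\beta\mid L_\alpha\setminus L_\beta\subseteq j\}
\mbox{ is finite for all $\beta<\omega_1$ and $j<\omega$.}
\end{equation}
The characteristic functions of the sets $\omega\setminus C_\alpha$ and of
the sets $L_\alpha$ form two chains. Write $O^C$ and $O^L$ for their
oscillation sets. The corresponding sets $R(\alpha,\beta)$ are
$C_\beta\setminus C_\alpha$ and $L_\alpha\setminus L_\beta$.

Let $P_k=2\times2$, and let $z_\alpha(k)$ record whether $k\in C_\alpha$ and
whether $k\in L_\alpha$. Call $k\in O^L(\alpha,\beta)$ {\em selected} if
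$(i,k]$ meets $C_\alpha\cap C_\beta$ for every $i\in O^L(\alpha,\beta)$ below
$k$. Let $N(\alpha,\beta)$ consist of $O^C(\alpha,\beta)$ together with the
selected members of $O^L(\alpha,\beta)$. Define $\calA$ by (\ref{defA}).

\begin{claim}
$\calA$ is Lusin.
\end{claim}
{\bf Proof.}
Fix $\beta$ and $n$, and let $j=\min(C_\beta\setminus n)$. Suppose that
$\alpha<\beta$ and $A_\alpha\cap A_\beta\subseteq\Omega_n$. Then
$N(\alpha,\beta)\subseteq n$. By (O1), $C_\beta\setminus C_\alpha\subseteq n$,
and so $j\in C_\alpha\cap C_\beta$. If $O^L(\alpha,\beta)$ had members
$\geq j$, the first of them would be selected, which is impossible. So (O1)
gives $L_\alpha\setminus L_\beta\subseteq j$. By (\ref{haus}) there are only
finitely many such $\alpha$. \qed

\begin{claim}
$\calA$ is $3$-tame.
\end{claim}
{\bf Proof.}
Given a list, define $\xi(s)$ and $e_n$ as in (\ref{en}). Take $\delta$ above
all members of all $e_n$, and $m(n)>n$ such that
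\[ (C_\delta\setminus C_{\alpha'})\cup(L_{\alpha'}\setminus L_\delta)
   \subseteq m(n)\quad\mbox{for }\alpha'\in e_n. \]
Choose $\eta$ above all the $\xi(s)$ so that $\beta=\beta_\eta$ exceeds
$\delta$ and satisfies (\ref{gaps}). Write $\alpha=\alpha_\eta$. There is $n$
such that
\[ C_\beta\cap[n,m(n))=\emptyset,\quad
   (C_\beta\setminus C_\delta)\cup(L_\delta\setminus L_\beta)\subseteq n,
   \quad z_\alpha\rest n\neq z_\beta\rest n. \]
Let $\alpha'=\alpha_{\xi(z_\alpha\rest n)}$. Then
$C_\beta\setminus C_{\alpha'}\subseteq n$ and
$L_{\alpha'}\setminus L_\beta\subseteq m(n)$. By (O2), $O^C(\alpha',\beta)$
has at most one member $\geq n$, and $O^L(\alpha',\beta)$ has at most one
member $\geq m(n)$. Since $[n,m(n))$ misses $C_\beta$, at most one member of
$O^L(\alpha',\beta)$ in that interval is selected. By (A2),
$A_{\alpha'}\cap A_\beta$ has at most three points outside $\Omega_n$. By
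(A1), its points in $\Omega_n$ belong to $A_\alpha$. \qed

Property (\ref{gaps}) persists in extensions with the same reals, and so the
last claim holds in them as well. Theorem \ref{star}(1) now follows from
Lemma \ref{tame}.

\subsection{Large $\addM$ or large $\bb$ gives a P-ideal}\label{ideal}

Our ideals consist of countable subsets of $\omega_1$ and contain all the
finite ones. Such an ideal $\calI$ is a {\em P-ideal} if any countably many
of its members are almost contained in a single member. PID says that for
every P-ideal $\calI$, either some uncountable set has all its countable
subsets in $\calI$, or $\omega_1$ is a countable union of sets that have no
infinite subset in $\calI$.

Given $\calA$, let $\calI_\calA$ be the ideal of countable sets that have
finite intersection with each of the sets
\[ S_{\beta,n}=\{\alpha<\beta\mid\ |A_\alpha\cap A_\beta|<n\}
   \qquad(\beta<\omega_1,\ n<\omega). \]
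This is the analogue of the ideals used for gaps in \cite{AT} and for towers
in \cite{BC}. If $X$ is uncountable and $X\cap\beta\in\calI_\calA$ for all
$\beta$, then $X$ indexes a Lusin* subsequence.

If $\bb>\omega_1$, then $\calI_\calA$ is a P-ideal. Indeed, let
$Y_i=\{y_{i,j}\mid j<\omega\}$ be infinite members of it, for $i<\omega$.
Choose $h_{\beta,n}(i)$ so that $y_{i,j}\notin S_{\beta,n}$ for
$j\geq h_{\beta,n}(i)$. If $h$ eventually dominates all the $h_{\beta,n}$,
then $\{y_{i,j}\mid i<\omega,\ j\geq h(i)\}$ belongs to the ideal and almost
contains each $Y_i$.

The main point is the following property of an ideal $\calI$.
\begin{equation}\label{D}
\begin{minipage}[c]{115mm}
Every uncountable family of pairwise disjoint finite subsets of $\omega_1$
has an infinite subfamily whose union is in $\calI$.
\end{minipage}
\end{equation}

\begin{lemma}\label{dense}
If $\calA$ is inseparable and $\covM>\omega_1$, or if $\calA$ is Lusin and
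$\bb>\omega_1$, then $\calI_\calA$ satisfies (\ref{D}).
\end{lemma}
{\bf Proof.}
Let $\calU$ be such a family. We may assume that all its members have the
same size $r\geq1$, and we write $a=\{a(0)<\cdots<a(r-1)\}$. The
{\em $n$-type} of $a$ consists of $n$ and the tuple
$\langle A_{a(l)}\cap n\mid l<r\rangle$. After removing countably many
members, every type realized in $\calU$ is realized uncountably often. The
realized types form a countable tree $S$ under extension.

For $t\in S$ and $l<r$, let $B_{t,l}$ be the union of the sets $A_{a(l)}$
over all $a\in\calU$ that realize $t$. Under either hypothesis $\calA$ is
inseparable, so only countably many $A_\beta$ are almost disjoint from
$B_{t,l}$. Hence there is a countable limit ordinal $\delta$ such that:
\begin{enumerate}
\item[(a)] $A_\beta\cap B_{t,l}$ is infinite for all $\beta\geq\delta$,
$t\in S$ and $l<r$;
\item[(b)] for all $t\in S$ and $\varepsilon<\delta$, some $a\in\calU$ with
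$a\subseteq(\varepsilon,\delta)$ realizes $t$.
\end{enumerate}
Let $\calU_\delta=\{a\in\calU\mid a\subseteq\delta\}$. It suffices to find
distinct $a_i\in\calU_\delta$ such that $\min a_i\to\delta$ and
\begin{equation}\label{conv}
\lim_{i\to\infty}|A_{a_i(l)}\cap A_\beta|=\infty
\quad\mbox{for all $l<r$ and $\beta\geq\delta$.}
\end{equation}
For then $\bigcup_ia_i$ has finite intersection with $S_{\beta,n}$: by
(\ref{conv}) if $\beta\geq\delta$, and because $\min a_i\to\delta$ if
$\beta<\delta$.

\medskip\noindent
{\bf Case 1}: $\covM>\omega_1$. Fix $\beta\geq\delta$, $l<r$ and $n<\omega$.
By repeated use of (a), the types whose $l$th coordinate meets $A_\beta$ in
at least $n$ points are dense in $S$. There is a branch
$\langle t_i\mid i<\omega\rangle$ of $S$ that meets all these $\aleph_1$
dense sets. By (b), choose distinct $a_i\in\calU_\delta$ realizing $t_i$ with
$\min a_i\to\delta$. Then (\ref{conv}) holds.

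\medskip\noindent
{\bf Case 2}: $\calA$ is Lusin and $\bb>\omega_1$. Fix $a\in\calU_\delta$ and
$\beta\geq\delta$, and take $n$ with $A_{a(l)}\cap A_\beta\subseteq n$ for
all $l<r$. Only finitely many $a'\in\calU_\delta$ have
$A_{a'(l)}\cap A_\beta\subseteq n$ for some $l$. Choose $g_\beta(a)\geq n$ so
large that none of them, other than $a$, has the same $g_\beta(a)$-type as
$a$. Thus every $a'\in\calU_\delta\setminus\{a\}$ that does have this type
satisfies
\[ A_{a'(l)}\cap A_\beta\supsetneq A_{a(l)}\cap A_\beta
   \quad\mbox{for all }l<r. \]
As $\calU_\delta$ is countable, some $g:\calU_\delta\to\omega$ dominates each
$g_\beta$ at almost all arguments. By (b), choose distinct
$a_i\in\calU_\delta$ with $\min a_i\to\delta$ such that $a_{i+1}$ has the
same $g(a_i)$-type as $a_i$. For each $\beta\geq\delta$ and $l<r$, the sets
$A_{a_i(l)}\cap A_\beta$ are eventually strictly increasing. So (\ref{conv})
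holds. \qed

Under the hypotheses of Theorem \ref{main}(2) or Theorem \ref{star}(2), then,
$\calI_\calA$ is a P-ideal satisfying (\ref{D}). Applied to singletons,
(\ref{D}) excludes the second alternative of PID, and the first alternative
gives a Lusin* subsequence. This proves the assertions about PID, and with
them Corollary \ref{cor}.

\subsection{A decomposition that adds no reals}

The remaining assertions of Theorems \ref{main} and \ref{star} follow from
the next lemma, applied to $\calI_\calA$. The forcing is a variant of that of
Abraham and Todor\v{c}evi\'c \cite{AT}, which adds one uncountable set and
uses promises in the manner of Shelah. We need countably many sets that cover
$\omega_1$, and so we give the proof in full.

\begin{lemma}\label{force}
Let $\calI$ be a P-ideal satisfying (\ref{D}). There is a proper forcing $Q$
that adds no reals and adds a function $f:\omega_1\to\omega$ such that every
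$f^{-1}\{i\}$ is uncountable and has all its proper initial segments in
$\calI$.
\end{lemma}

Say that $\calX\subseteq\calI$ is {\em cofinal} if each member of $\calI$ is
almost contained in a member of $\calX$. Write
$\calX[y]=\{Z\in\calX\mid y\subseteq Z\}$. Since $\calI$ is a P-ideal, a
countable union of non-cofinal families is not cofinal. If $\calX$ is cofinal
and $Y\in\calI$, then $\{Z\in\calX\mid Y\subseteq^*Z\}$ is cofinal, and
therefore
\begin{equation}\label{cofinite}
\calX[Y']\mbox{ is cofinal for some cofinite subset $Y'$ of $Y$.}
\end{equation}
Call $\calX$ {\em $\gamma$-good} if $\calX[a]$ is cofinal for every finite
$a\subseteq\omega_1\setminus\gamma$, including $a=\emptyset$. This property
is preserved when $\calX$ or $\gamma$ is increased.

\begin{claim}\label{good}
Every cofinal $\calX$ is $\gamma$-good for some $\gamma<\omega_1$.
\end{claim}
{\bf Proof.}
Otherwise there are uncountably many pairwise disjoint finite sets $a$ with
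$\calX[a]$ not cofinal. By (\ref{D}), infinitely many of them have union
$Y\in\calI$. The set $Y'$ given by (\ref{cofinite}) contains one of them,
which is a contradiction. \qed

For a function $f$ from an ordinal to $\omega$, put
\[ y(f,\beta,k)=\{\alpha\in{\rm dom}(f)\mid\alpha\geq\beta
   \mbox{ and }f(\alpha)<k\}. \]
A condition $p=(f_p,\Gamma_p)\in Q$ consists of:
\begin{enumerate}
\item A function $f_p:\gamma_p\to\omega$, where $\gamma_p<\omega_1$, all of
whose fibers are in $\calI$.
\item A countable set $\Gamma_p$ of {\em promises} $(\calX,\beta,k)$, where
$\calX\subseteq\calI$, $\beta\leq\gamma_p$, $k<\omega$, and
$\calX[y(f_p,\beta,k)]$ is $\gamma_p$-good.
\end{enumerate}
Let $q\geq p$ iff $f_q\supseteq f_p$ and $\Gamma_q\supseteq\Gamma_p$.

Suppose that $f:\gamma\to\omega$ extends $f_p$, where $\gamma<\omega_1$, and
that $f$ is one-to-one on $[\gamma_p,\gamma)$. Then $(f,\Gamma_p)$ is a
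condition. Indeed, each fiber gains at most one point, and each
$y(f_p,\beta,k)$ gains only finitely many points, all of them
$\geq\gamma_p$. So for every $\gamma<\omega_1$ and $i<\omega$, the conditions
$p$ such that $f_p$ takes the value $i$ above $\gamma$ are dense. Any filter
that meets these $\aleph_1$ dense sets yields a function $f$ as in the lemma.

It remains to prove that $Q$ is proper and adds no reals. Let $\chi$ be large
and regular, let $M\prec H_\chi$ be countable with $\calI,Q\in M$, and put
$\delta=M\cap\omega_1$.

\begin{claim}\label{step}
Suppose that $W\in\calI$ almost contains every member of $\calI\cap M$. Let
$p\in Q\cap M$, let $D\in M$ be dense in $Q$, and let $k<\omega$. Then there
is $q\geq p$ in $D\cap M$ with $y(f_q,\gamma_p,k)\subseteq W$.
\end{claim}
{\bf Proof.}
Suppose not. Let $\calX\in M$ be the family of all $Z\in\calI$ for which no
$q\geq p$ in $D$ has $y(f_q,\gamma_p,k)\subseteq Z$. If $Z\in\calI\cap M$,
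then $Z\cap W$ differs finitely from $Z$, and so it is in $M$. By our
supposition and elementarity, $Z\cap W\in\calX$. By elementarity again,
$\calX$ is cofinal. So it is $\gamma$-good for some $\gamma\geq\gamma_p$.

Extend $f_p$ to $\gamma$ by distinct values $\geq k$, and add the promise
$(\calX,\gamma,k)$. The result is a condition. Extend it to some $q\in D$.
Then $y(f_q,\gamma_p,k)=y(f_q,\gamma,k)$, and by the promise this set is
contained in a member of $\calX$. This contradicts the definition of $\calX$.
\qed

Let $p_0\in Q\cap M$. We may assume that $\Gamma_{p_0}$ is nonempty, since
$(\calI,0,0)$ can always be added. Enumerate the dense subsets of $Q$ that
belong to $M$ as $\langle D_n\mid n<\omega\rangle$. We shall find a condition
above $p_0$ that extends a member of each $D_n\cap M$; this gives both
properness and the absence of new reals. Its function has to be defined for
some distance beyond $\delta$, and we find that part during the construction.

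Fix $W_0\in\calI$ that almost contains every member of $\calI\cap M$, and let
$k_0=0$. At stage $n$ we have $p_n\in M$, a cofinite subset $W_n$ of $W_0$,
a number $k_n$, and a set $a_n=\{\xi_j\mid j<n\}$ of ordinals $\geq\delta$.
We attend to one promise $(\calX,\beta,k)\in\Gamma_{p_n}$ as follows.
\begin{enumerate}
\item Let $y_n=y(f_{p_n},\beta,k)$. Since $\calX[y_n]$ is
$\gamma_{p_n}$-good, $\calX[y_n\cup a_n]$ is cofinal. By (\ref{cofinite}),
choose a cofinite $W_{n+1}\subseteq W_n$ such that
\[ \calY_n=\calX[y_n\cup a_n\cup W_{n+1}] \]
is cofinal.
\item By Claim \ref{good}, choose a countable $\theta_n\geq\delta+\omega$,
above all earlier $\theta_j$, such that $\calY_n$ is $\theta_n$-good. Choose
$\xi_n\in[\delta,\theta_n)\setminus a_n$.
\item Choose $k_{n+1}>\max\{k_n,k\}$. By Claim \ref{step}, choose
$p_{n+1}\geq p_n$ in $D_n\cap M$ with
$y(f_{p_{n+1}},\gamma_{p_n},k_{n+1})\subseteq W_{n+1}$.
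\end{enumerate}
By bookkeeping we arrange that every promise in
$\Gamma=\bigcup_n\Gamma_{p_n}$ is attended to, and that every ordinal of
every interval $[\delta,\theta_n)$ occurs as some $\xi_j$. Let
$\theta=\sup_n\theta_n$. By density, $\sup_n\gamma_{p_n}=\delta$. So
\[ f=\bigcup_nf_{p_n}\cup\{(\xi_n,k_{n+1})\mid n<\omega\} \]
is a function from $\theta$ to $\omega$.

We check that $(f,\Gamma)$ is a condition. If $i<k_{n+1}$, then apart from at
most one point $\geq\delta$, the fiber $f^{-1}\{i\}$ is contained in
$f_{p_n}^{-1}\{i\}\cup W_0$. Hence it is in $\calI$. Now let
$(\calX,\beta,k)$ be the promise attended to at stage $n$. For $j\geq n$ we
have $f(\xi_j)=k_{j+1}>k$, and the points of
$[\gamma_{p_j},\gamma_{p_{j+1}})$ with values below $k$ lie in
$W_{j+1}\subseteq W_{n+1}$. Therefore
\[ y(f,\beta,k)\subseteq y_n\cup a_n\cup W_{n+1}. \]
So $\calX[y(f,\beta,k)]$ includes $\calY_n$ and is $\theta$-good. Thus
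$(f,\Gamma)$ is a condition, and it extends every $p_n$. This proves Lemma
\ref{force}, and completes the proofs of Theorems \ref{main} and \ref{star}.

\subsection{Knaster forcing and open colorings}\label{knaster}

We first justify the remark that PID cannot be omitted. A similar
preservation argument, for posets with precaliber $\omega_1$, appears in
\cite[Section 5]{RS}.

\begin{lemma}
Knaster forcing preserves inseparability and $d$-tameness.
\end{lemma}
{\bf Proof.}
Suppose that $p$ forces that some list refutes $d$-tameness. Choose
$p_\xi\geq p$ deciding its $\xi$th pair. For an uncountable set of $\xi$ the
$p_\xi$ are pairwise compatible. The corresponding pairs form a list that
refutes $d$-tameness in the ground model.

Suppose that $p$ forces that $\dot B$ separates $\calA$. Choose
$p_\xi\geq p$, ordinals $\alpha_\xi,\beta_\xi>\xi$, and $n_\xi<\omega$ so
that $p_\xi$ forces $A_{\alpha_\xi}\setminus\dot B\subseteq n_\xi$ and
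$A_{\beta_\xi}\cap\dot B\subseteq n_\xi$. There is an uncountable set $X$ on
which $n_\xi=n$ is constant and the $p_\xi$ are pairwise compatible. Then
$A_{\alpha_\xi}\cap A_{\beta_\eta}\subseteq n$ for all $\xi,\eta\in X$. So
$\bigcup_{\xi\in X}A_{\alpha_\xi}$ separates $\calA$ in the ground model.
\qed

Start with GCH and the sequences of Subsections \ref{first} and \ref{second}.
The usual finite support iteration that forces $2^{\aleph_0}=\aleph_2$ and
Martin's Axiom for Knaster posets is itself Knaster. In the extension
$\addM=\bb=\omega_2$. But by the last lemma and Lemma \ref{tame}, the first
sequence is still inseparable with no Lusin subsequence, and the second is
still Lusin with no Lusin* subsequence.

\medskip\noindent
{\bf Proof of Theorem \ref{oca}.}
By Subsection \ref{first}, it suffices to show under each of the two axioms
that no inseparable $\calA$ is $0$-tame. Take a list for which
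$A_{\alpha_\xi}\cap A_{\beta_\xi}$ is a fixed finite set $F$. Join $\xi$ and
$\eta$ if
\[ A_{\alpha_\xi}\cap A_{\beta_\eta}\not\subseteq F\quad\mbox{and}\quad
   A_{\alpha_\eta}\cap A_{\beta_\xi}\not\subseteq F. \]
If $\xi$ is identified with the point $(A_{\alpha_\xi},A_{\beta_\xi})$ of
${\cal P}(\omega)^2$, this is an open graph. An uncountable clique indexes a
list that refutes $0$-tameness, so we look for such a clique.

The following observation is essentially in both \cite{AS} and \cite{RS}. Let
$U,V\subseteq\omega_1$ be uncountable. Let $B$ be the set of numbers that
belong to $A_{\alpha_\xi}$ for uncountably many $\xi\in U$, and $B'$ the set
of those that belong to $A_{\beta_\eta}$ for uncountably many $\eta\in V$.
With countably many exceptions, $A_{\alpha_\xi}\subseteq B$ for $\xi\in U$
and $A_{\beta_\eta}\subseteq B'$ for $\eta\in V$. By inseparability there is
$j\in(B\cap B')\setminus F$. Shrink $U$ and $V$ to uncountable sets on which
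$j\in A_{\alpha_\xi}\cap A_{\beta_\eta}$, and repeat with their roles
exchanged. We obtain uncountable $U'\subseteq U$ and $V'\subseteq V$ such
that every member of $U'$ is joined to every member of $V'$.

In particular there is no uncountable independent set, and so SOCA gives an
uncountable clique.

For ${\cal K}_2$, consider the poset of finite cliques, ordered by inclusion.
Given uncountably many conditions, pass to a $\Delta$-system whose members
have $r$ points outside the root. Apply the observation $r^2$ times, once for
each pair of coordinates. This gives two uncountable subfamilies such that
each non-root point of a member of the first is joined to each non-root point
of a member of the second. So the poset is c.c.c. By ${\cal K}_2$,
uncountably many singletons are pairwise compatible, and their union is a
clique.

Finally, OCA implies SOCA and $\addM\leq\bb=\omega_2$, so it implies
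$\addM=\omega_2$. \qed

\begin{thebibliography}{9}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, On the consistency of some
partition theorems for continuous colorings, and the structure of
$\aleph_1$-dense real order types, {\em Ann. Pure Appl. Logic} 29 (1985),
123--206.

\bibitem{AS} U. Abraham and S. Shelah, Lusin sequences under CH and under
Martin's Axiom, {\em Fund. Math.} 169 (2001); arXiv:math/9807178.

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c, Partition properties of
$\omega_1$ compatible with CH, {\em Fund. Math.} 152 (1997), 165--181.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem{BC} P. Borodulin-Nadzieja and D. Chodounsk\'y, Hausdorff gaps and
towers in ${\cal P}(\omega)/{\rm Fin}$, {\em Fund. Math.} 229 (2015);
arXiv:1302.4550.

\bibitem{RT} D. Raghavan and S. Todor\v{c}evi\'c, Combinatorial dichotomies
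and cardinal invariants, {\em Math. Res. Lett.} 21 (2014); arXiv:1305.5783.

\bibitem{RS} J. Roitman and L. Soukup, Luzin and anti-Luzin almost disjoint
families, {\em Fund. Math.} 158 (1998); arXiv:math/9712270.

\bibitem{T1} S. Todor\v{c}evi\'c, Oscillations of real numbers, in {\em Logic
Colloquium '86}, North-Holland, 1988.

\bibitem{T2} S. Todor\v{c}evi\'c, {\em Partition Problems in Topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
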